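\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{{\rm i}}
\newcommand{\op}{{\rm op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The discretized fractional L\'evy area]{A short proof of the limit
theorems for the discretized fractional L\'evy area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60H35; Secondary 60F05, 60G22, 65C30}
\keywords{fractional Brownian motion, L\'evy area, Euler scheme, singular values}

\begin{abstract}
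Neuenkirch, Tindel and Unterberger found the mean square rates of the Euler
and trapezoidal approximations of the fractional L\'evy area, and showed that
the Euler error is asymptotically Gaussian for $1/4<H\le 3/4$ and of
Rosenblatt type for $H>3/4$. We give a short, self-contained proof of these
results. The Gaussian limit comes from a bound on the largest singular value
of the error. In the rough case $H<1/2$, this bound reduces to the fact that
two points meet at most two cells of the grid. We also correct some constants
in the arXiv statement of the theorems.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $B^{(1)},B^{(2)}$ be independent fractional Brownian motions (fBm) on
$\R$ with Hurst parameter $H\in(1/4,1)$. Thus each is a centered Gaussian
process, vanishing at $0$, whose increment over $[s,t]$ has variance
$|t-s|^{2H}$. Milstein-type schemes for an equation $dY=\sigma(Y)\,dB$, such
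as the one in \cite{Da}, take as input the L\'evy area
$$
X_T=\int_0^T B^{(1)}_s\,dB^{(2)}_s ,
$$
which must itself be approximated. With $t_i=iT/n$, the Euler and trapezoidal
approximations are
$$
X^n_T=\sum_{i=0}^{n-1}B^{(1)}_{t_i}\big(B^{(2)}_{t_{i+1}}-B^{(2)}_{t_i}\big),
\qquad
\widehat X^n_T=\sum_{i=0}^{n-1}\frac{B^{(1)}_{t_i}+B^{(1)}_{t_{i+1}}}{2}
\big(B^{(2)}_{t_{i+1}}-B^{(2)}_{t_i}\big).
$$
For $H=1/2$ both errors are sums of i.i.d.\ variables, and we assume
$H\neq1/2$ throughout.

\smallskip

The convergence of $\widehat X^n_T$ along dyadic grids goes back to
\cite{CQ}. The rates of both schemes and the limit law of the Euler error are
the subject of Neuenkirch, Tindel and Unterberger \cite{NTU}. Their central
limit theorem for $H<3/4$ rests on the fourth moment theorem \cite{NP}. It
requires estimates of connected four-point diagrams, whose singularities for
$H<1/2$ are handled by complex analysis. For $H\ge3/4$ they invoke the limit
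theorems for quadratic variations in \cite{TV}. Later work has gone in three
directions. \textit{(i)} For $H>1/2$, functional and weighted versions are
obtained in \cite{HLN}, again through fourth moments, and general integrands
are treated in \cite{GNV}. \textit{(ii)} In the rough case, weighted sums of
areas are studied in \cite{LT} and \cite{AN}; the latter combines the fourth
moment theorem with multidimensional Young integrals. \textit{(iii)} For the
trapezoidal scheme, the journal version \cite{NTUj} gives the upper bound for
all $H>1/4$, and lower bounds of the same order are proved in \cite{Hub}.

\smallskip

The purpose of this note is to prove the three theorems of \cite{NTU} by a
much shorter route. To state them, put $V(t)=\frac12|t|^{2H}$, write
$\delta^2F(k)=F(k+1)-2F(k)+F(k-1)$, and define $\rho(k)=\delta^2V(k)$ and
\begin{multline}\label{eq:r}
r(k)=\int_k^{k+1}\big[V(x-1)V'(x)-V(x)V'(x-1)\big]\,dx-V(k)\,\delta^2V(k)\\
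+\int_0^1\!\!\int_0^1V'(k+t-s)^2\,ds\,dt,\qquad k\in\Z .
\end{multline}
The rate $\varepsilon_n$ and the constant $\alpha(H)$ of the Euler scheme are
$$
\begin{array}{lll}
\varepsilon_n=n^{1/2-2H}, & \alpha(H)=\sum_{k\in\Z}r(k)
  & \text{for } 1/4<H<3/4,\\[4pt]
\varepsilon_n=n^{-1}\sqrt{\log n},\quad & \alpha(H)=9/128
  & \text{for } H=3/4,\\[4pt]
\varepsilon_n=n^{-1}, & \alpha(H)=\dfrac{H^2(2H-1)}{4(4H-3)}\quad
  & \text{for } 3/4<H<1.
\end{array}
$$

\begin{thm}\label{thm:euler}
We have $0<\alpha(H)<\infty$ and
$$
\EX|X_T-X^n_T|^2=\alpha(H)\,T^{4H}\,\varepsilon_n^2+o(\varepsilon_n^2).
$$
\end{thm}

The trapezoidal scheme has a single regime. The next statement is restricted
to $H>1/2$ in \cite{NTU}, but our proof covers the whole range.

\begin{thm}\label{thm:trap}
The series $\widehat\alpha(H)=\sum_{k\in\Z}\big(r(k)-\frac14\rho(k)^2\big)$
converges absolutely, its sum is positive, and
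$$
\EX|X_T-\widehat X^n_T|^2=\widehat\alpha(H)\,T^{4H}\,n^{1-4H}+o(n^{1-4H}).
$$
\end{thm}

The main result is the limit law of the Euler error.

\begin{thm}\label{thm:law}
\begin{enumerate}
\item If $1/4<H\le3/4$, then, with $Z$ standard normal,
$$
\varepsilon_n^{-1}(X_T-X_T^n)\ \xrightarrow{\ \mathcal L\ }\
\sqrt{\alpha(H)}\;T^{2H}\,Z .
$$
\item If $H>3/4$, then, with $R_1,R_2$ independent Rosenblatt variables of
index $2H-1$ and variance one (Definition \ref{def:ros}),
$$
n\,(X_T-X_T^n)\ \xrightarrow{\ \mathcal L\ }\
\sqrt{\alpha(H)/2}\;T^{2H}\,(R_1-R_2).
$$
\end{enumerate}
\end{thm}

The rates and the types of limit law are those of \cite{NTU}, and so is
$\alpha(H)$ for $H\ge3/4$. The other constants printed there need correction,
as we show in Section \ref{sec:constants}. That comparison concerns the arXiv
text only, not \cite{NTUj}, and we claim no priority for the corrections. For
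$H>1/2$ the full covariance series already appears in \cite{HLN}.

\smallskip

Our method is the following. The Euler error is a bilinear form in two
independent Gaussian processes. It is therefore close to Gaussian as soon as
its operator norm is small compared with its Hilbert--Schmidt norm, and the
latter is given by Theorem \ref{thm:euler}. The form is a sum of identical
blocks, one for each cell of the grid. Hence its operator norm is at most the
norm of one block times a constant that measures how far the cells are from
being orthogonal. For $H<1/2$ this constant is at most $2$. No fourth moment
is computed, adjacent cells need no special treatment, and $H=3/4$ is covered
by the same argument. For $H>3/4$, Theorem \ref{thm:euler} upgrades an easy
weak convergence to convergence in $L^2$.

The individual tools are known. Diagonalizing a Gaussian quadratic form is
classical, and is done for L\'evy areas in \cite{FU}. The near orthogonality
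of the increments of fBm on disjoint intervals is studied through Sobolev
norms in \cite{NS}, and summable canonical correlations between cells are
used in \cite{Hub} to bound discretization errors of signatures.
Inequalities like \eqref{eq:cells} for Sobolev norms are familiar in the
analysis of boundary elements, see e.g.\ \cite{AMT}. The rotation at the end
of Section \ref{sec:ros} is the one that \cite{NTU} borrows from \cite{No}.
What we add is the operator norm bound of Lemma \ref{lem:op} as a replacement
for the diagram estimates. The only facts about fBm that we quote are its
spectral and Volterra representations.

\smallskip

Section \ref{sec:prelim} constructs the area and computes its covariances.
Theorems \ref{thm:euler} and \ref{thm:trap} are proved in Section
\ref{sec:ms}, and the two parts of Theorem \ref{thm:law} in Sections
\ref{sec:clt} and \ref{sec:ros}.

\section{The L\'evy area and its covariances}\label{sec:prelim}

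\subsection{Bilinear integrals}
Let $\HH$ be the completion of the real, compactly supported step functions
for the norm $\|f\|^2=\EX|B^{(1)}(f)|^2$, where
$B^{(j)}(f)=\int f\,dB^{(j)}$. Write
$\cf f(\xi)=\int e^{\II t\xi}f(t)\,dt$. The spectral representation of fBm
(see \cite{PT}) states that, for a constant $c_H>0$,
\begin{equation}\label{eq:spec}
\|f\|^2=\int_\R|\cf f|^2\,d\mu,\qquad \mu(d\xi)=c_H|\xi|^{1-2H}\,d\xi ,
\end{equation}
and that $\cf$ identifies $\HH$ with
$\{g\in L^2(\mu):\,g(-\xi)=\overline{g(\xi)}\}$. Accordingly, a real
integrable function on $\R^2$ is regarded as an element of $\HH^{\otimes2}$
when its Fourier transform lies in $L^2(\mu\otimes\mu)$. By independence,
$$
I(f\otimes g)=B^{(1)}(f)\,B^{(2)}(g)
$$
extends to a linear isometry $I:\HH^{\otimes2}\to L^2(\Omega)$.

\subsection{Construction of the area}
For $\eta>0$, let $\dot B^{(j)}_t(\eta)$ be the Wiener integral of the
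element of $\HH$ with Fourier transform $e^{\II t\xi-\eta|\xi|}$. These
processes are the derivatives of the analytic approximations of \cite{Un},
which serve to define the area in \cite{NTU}. Their covariance is
$\EX[\dot B^{(j)}_s(\eta)\dot B^{(j)}_t(\eta)]=V_\eta''(t-s)$, where
\begin{equation}\label{eq:Veta}
V_\eta(t)=\int_\R\frac{1-\cos t\xi}{\xi^2}\,e^{-2\eta|\xi|}\,\mu(d\xi)
=\frac{\Re(2\eta+\II t)^{2H}-(2\eta)^{2H}}{2\cos\pi H}.
\end{equation}
To check the second equality, note that the second derivative of the integral
is $2c_H\Gamma(2-2H)\,\Re(2\eta+\II t)^{2H-2}$. Integrate twice from $0$, and
fix the constant factor by letting $\eta\to0$, since the integral then tends
to $V(t)$ by \eqref{eq:spec}.

Let $\Delta_{s,t}$ be the indicator of the triangle $\{(u,v):s<u<v<t\}$, and
put $\Delta_k=\Delta_{k,k+1}$. If $P_\eta$ denotes the Fourier multiplier
$e^{-\eta(|\xi|+|\xi'|)}$, the regularized area is
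$$
\ca_{st}(\eta)=\iint_{s<u<v<t}\dot B^{(1)}_u(\eta)\,\dot B^{(2)}_v(\eta)\,du\,dv
=I(P_\eta\Delta_{s,t}).
$$
One computation gives both its convergence and all the covariances we need.
Set $\gamma_H=H(2H-1)$ and $D=\{(u,v):0<u<v<1\}$.

\begin{lem}\label{lem:cov}
Each $\Delta_{s,t}$ belongs to $\HH^{\otimes2}$, and
$\ca_{st}(\eta)\to I(\Delta_{s,t})$ in $L^2(\Omega)$ as $\eta\to0$. Moreover
$\langle\Delta_j,\Delta_{j+k}\rangle=r(k)$ for all $j,k\in\Z$, and for
$k\ge2$,
\begin{equation}\label{eq:far}
r(k)=\gamma_H^2\int_{D\times D}(k+u'-u)^{2H-2}(k+v'-v)^{2H-2}\,du\,dv\,du'\,dv'.
\end{equation}
\end{lem}

\begin{proof}
Write $F=V_\eta$. Independence, followed by integration in $u$ and $u'$, gives
\begin{align}
&\langle P_\eta\Delta_j,P_\eta\Delta_{j+k}\rangle
=\int_{D\times D}F''(k+u'-u)\,F''(k+v'-v)\,du\,dv\,du'\,dv'\label{eq:four}\\
&\quad=\int_0^1\!\!\int_0^1F''(k+v'-v)
\big[F(k+v')+F(k-v)-F(k)-F(k+v'-v)\big]\,dv\,dv'.\notag
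\end{align}
Integrate the first of the four terms in $v$ and the second in $v'$. Their
sum is
\begin{multline*}
\int_k^{k+1}[F(x)+F(x-1)]\,[F'(x)-F'(x-1)]\,dx\\
=\tfrac12\delta^2(F^2)(k)+\int_k^{k+1}[F(x-1)F'(x)-F(x)F'(x-1)]\,dx .
\end{multline*}
The third term is $-F(k)\,\delta^2F(k)$. As $FF''=\frac12(F^2)''-(F')^2$, the
fourth is
$$
-\tfrac12\delta^2(F^2)(k)+\int_0^1\!\!\int_0^1F'(k+v'-v)^2\,dv\,dv'.
$$
Thus \eqref{eq:four} equals the right-hand side of \eqref{eq:r} with $V_\eta$
in place of $V$.

Now let $\eta\to0$. By \eqref{eq:Veta}, $V_\eta\to V$ locally uniformly, and
$V'_\eta\to V'$ off the origin with
$|V_\eta'(t)|\le C|2\eta+\II t|^{2H-1}$. Since $H>1/4$, dominated convergence
gives $V'_\eta\to V'$ in $L^2_{\rm loc}$. Hence \eqref{eq:four} tends to
$r(k)$. Taking $k=0$, monotone convergence shows that
$\cf\Delta_0\in L^2(\mu\otimes\mu)$. The same holds for every $\Delta_{s,t}$
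by translation and scaling, and then $P_\eta\Delta_{s,t}\to\Delta_{s,t}$ by
dominated convergence. This proves the first assertions. Finally,
$V_\eta''(t)\to\gamma_Ht^{2H-2}$ uniformly on $[k-1,k+1]$ if $k\ge2$, so
\eqref{eq:far} follows from the first line of \eqref{eq:four}.
\end{proof}

In particular $X_T=I(\Delta_{0,T})$.

\section{Mean square errors}\label{sec:ms}

\subsection{The kernels of the errors}
Removing the rectangles $[0,t_i]\times[t_i,t_{i+1}]$ from the triangle
$\{0<u<v<T\}$ leaves $n$ small triangles, so
$X_T-X_T^n=\sum_iI(\Delta_{t_i,t_{i+1}})$. The trapezoidal scheme removes in
addition $\frac12I(\one_{[t_i,t_{i+1}]^2})$ for each $i$. Put
$$
Q_k=\one_{[k,k+1]^2},\qquad a_n=\sum_{k=0}^{n-1}\Delta_k,\qquad
b_n=\sum_{k=0}^{n-1}\big(\Delta_k-\tfrac12Q_k\big).
$$
By self-similarity,
\begin{equation}\label{eq:scale}
X_T-X_T^n\stackrel{\mathcal L}{=}(T/n)^{2H}I(a_n),\qquad
X_T-\widehat X_T^n\stackrel{\mathcal L}{=}(T/n)^{2H}I(b_n).
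\end{equation}
The kernels $\Delta_k-\frac12Q_k$ are antisymmetric, hence orthogonal to the
symmetric kernels $Q_j$. Since $\langle Q_j,Q_{j+k}\rangle=\rho(k)^2$, Lemma
\ref{lem:cov} yields
\begin{equation}\label{eq:norms}
\|a_n\|^2=\sum_{|k|<n}(n-|k|)\,r(k),\qquad
\|b_n\|^2=\sum_{|k|<n}(n-|k|)\big(r(k)-\tfrac14\rho(k)^2\big).
\end{equation}
Both $r$ and $\rho$ are even. As $D\times D$ has volume $1/4$,
\eqref{eq:far} and Taylor's formula give, for $k\to\infty$,
\begin{equation}\label{eq:tail}
r(k)=\tfrac14\gamma_H^2k^{4H-4}+O(k^{4H-5}),\qquad
\rho(k)^2=\gamma_H^2k^{4H-4}+O(k^{4H-5}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:euler}}
We insert \eqref{eq:tail} in \eqref{eq:norms}. If $H<3/4$, then $r$ is
summable and $\|a_n\|^2/n\to\sum_kr(k)$. This limit is at least $1/4$,
because $\|a_n\|^2-\|b_n\|^2\ge n\rho(0)^2/4=n/4$. If $H=3/4$, then
$\gamma_H=3/8$ and
$$
\|a_n\|^2=\tfrac12\gamma_H^2\,n\log n+O(n)=\tfrac9{128}\,n\log n+O(n).
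$$
If $H>3/4$, convergence of Riemann sums gives
$$
n^{2-4H}\|a_n\|^2\longrightarrow\frac{\gamma_H^2}2\int_0^1(1-x)\,x^{4H-4}\,dx
=\frac{H^2(2H-1)}{4(4H-3)} .
$$
In each case \eqref{eq:scale} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:trap}}
By \eqref{eq:tail}, $r(k)-\frac14\rho(k)^2=O(|k|^{4H-5})$, which is summable
for every $H<1$. So $\|b_n\|^2/n\to\widehat\alpha(H)$, and by
\eqref{eq:scale} it only remains to see that this limit is positive. We have
$$
\cf b_n(\xi,\xi')=\cf b_1(\xi,\xi')\sum_{k=0}^{n-1}e^{\II k(\xi+\xi')},\qquad
\cf b_1(\xi,-\xi)=-\II\,\frac{\xi-\sin\xi}{\xi^2}.
$$
Consider the strip $\{1\le\xi\le2,\ |\xi+\xi'|\le1/n\}$, of area $2/n$. There
the sum has real part at least $n/2$. For large $n$, the continuous function
$|\cf b_1|$ and the density of $\mu\otimes\mu$ are bounded below on the strip
by a positive constant independent of $n$. Hence $\|b_n\|^2\ge cn$ with
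$c>0$. \qed

\subsection{Comparison of the constants}\label{sec:constants}
This subsection is not used in the proofs. Formula \eqref{eq:r} gives
$r(0)=\frac H2\big(\beta(2H,2H)+\frac1{4H-1}\big)$, with $\beta$ the Beta
function, and
$$
r(1)=\frac H2\int_0^1\big[y^{2H}(1+y)^{2H-1}-y^{2H-1}(1+y)^{2H}\big]dy
-\frac{2^{2H}-2}4+\frac{H(2^{4H}-2)}{4(4H-1)} ,
$$
in agreement with \cite[Lemma 3.1]{NTU}. The Euler constants printed in
\cite{NTU} are $\alpha_1=r(0)+2r(1)$ for $H<1/2$ and
$\alpha_2=\alpha_1+\frac12\gamma_H^2\zeta(4-4H)$ for $1/2<H<3/4$. However,
\eqref{eq:far} shows that $0<r(k)<\frac14\gamma_H^2(k-1)^{4H-4}$ for $k\ge2$.
Thus $\alpha_1<\alpha(H)<\alpha_2$ for $H<3/4$, and neither printed value is
exact.

Likewise, the derivation of the trapezoidal constant $\alpha_4$ in \cite{NTU}
keeps only the lags $|k|\le1$. The omitted terms are all negative. Indeed,
for $k\ge2$ the function $\phi(x)=(k+x)^{2H-2}$ is strictly log-convex, so
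$$
r(k)-\tfrac14\rho(k)^2=\frac{\gamma_H^2}2\int_{D\times D}
\big[\phi(u'-u)\phi(v'-v)-\phi(v'-u)\phi(u'-v)\big]<0 .
$$
Finally, the factor in front of $R_1-R_2$ is printed as $\sqrt{2\alpha_4}$.
For Rosenblatt variables of variance one, Section \ref{sec:ros} shows that it
is $\sqrt{\alpha(H)/2}$.

\section{Limit law of the Euler error: $H\le3/4$}\label{sec:clt}

\subsection{Reduction to an operator norm}
For $a\in\HH^{\otimes2}$ let
$$
\|a\|_\op=\sup\{\langle a,g\otimes h\rangle:\ \|g\|=\|h\|=1\}.
$$

\begin{lem}\label{lem:cf}
If $\|a\|=1$, then for all $t\in\R$,
$$
0\le\log\EX\big[e^{\II tI(a)}\big]+\frac{t^2}2\le\frac{t^4}4\,\|a\|_\op^2 .
$$
\end{lem}

\begin{proof}
The singular value decomposition reads $a=\sum_j\lambda_j\,g_j\otimes h_j$,
with $(g_j)$ and $(h_j)$ orthonormal, $\sum_j\lambda_j^2=1$ and
$0\le\lambda_j\le\|a\|_\op$. The variables $B^{(1)}(g_j)$, $B^{(2)}(h_j)$ are
independent and standard normal, so
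$\EX[e^{\II tI(a)}]=\prod_j(1+t^2\lambda_j^2)^{-1/2}$. Now apply
$0\le x-\log(1+x)\le x^2/2$ to $x=t^2\lambda_j^2$ and sum over $j$.
\end{proof}

\subsection{The operator norm of the error}
The following estimate is the heart of the proof.

\begin{lem}\label{lem:op}
We have $\|a_n\|_\op\le2\sqrt{r(0)}$ if $H<1/2$, and
$\|a_n\|_\op\le2n^{2H-1}$ if $H>1/2$.
\end{lem}

\begin{proof}
If $H<1/2$, put $|f|_*=\|f\|$ and $\Lambda=2$. If $H>1/2$, put
$|f|_*=\|f\|_{L^2(\R)}$ and $\Lambda=2n^{2H-1}$.

\smallskip\noindent
\textit{Step 1: the cells are almost orthogonal.} Let $f_k$ be a step
function vanishing outside $[k,k+1)$, for $0\le k<n$, and let $f=\sum_kf_k$.
We claim that
\begin{equation}\label{eq:cells}
\|f\|^2\le\Lambda\sum_k|f_k|_*^2 .
\end{equation}
Suppose $H<1/2$. By scaling,
$\int_\R|e^{\II x\xi}-1|^2|x|^{2H-2}dx$ is a finite positive multiple of
$|\xi|^{1-2H}$. So \eqref{eq:spec} and Plancherel's theorem give, for every
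step function $g$,
$$
\|g\|^2=C_H\iint_{\R^2}|g(s)-g(t)|^2\,|s-t|^{2H-2}\,ds\,dt .
$$
For fixed $s$ and $t$, at most two of the numbers $f_k(s)-f_k(t)$ are
nonzero. Therefore $|f(s)-f(t)|^2\le2\sum_k|f_k(s)-f_k(t)|^2$, and
integration gives \eqref{eq:cells}. If $H>1/2$, we use
$2f(s)f(t)\le f(s)^2+f(t)^2$ to get
$$
\|f\|^2=\gamma_H\int_0^n\!\!\int_0^nf(s)f(t)\,|s-t|^{2H-2}\,ds\,dt
\le2Hn^{2H-1}\int_0^nf(s)^2\,ds ,
$$
which again implies \eqref{eq:cells}.

\smallskip\noindent
\textit{Step 2: the kernel is block diagonal.} Let $E_k$ be the Hilbert space
obtained by completing the step functions on $[k,k+1)$ for $|\cdot|_*$. By
\eqref{eq:cells}, the summation map $J:\bigoplus_{k<n}E_k\to\HH$ satisfies
$\|J^*\|^2=\|J\|^2\le\Lambda$. Approximate $\Delta_k$ by the staircase
$$
\Delta_k^m=\sum_{0\le i<j<m}
\one_{[k+\frac im,\,k+\frac{i+1}m)}\otimes\one_{[k+\frac jm,\,k+\frac{j+1}m)} .
$$
Since $I(\Delta_0^m)=X_1^m$, Theorem \ref{thm:euler} shows that
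$\Delta_k^m\to\Delta_k$ in $\HH^{\otimes2}$. The norm $M_m$ of $\Delta_k^m$
in $E_k\otimes E_k$ does not depend on $k$. It tends to
$\|\Delta_0\|=\sqrt{r(0)}$ if $H<1/2$, and is at most $1$ if $H>1/2$.

Take unit vectors $g,h\in\HH$, and write $J^*g=(g_k)$ and $J^*h=(h_k)$. By
the definition of the adjoint and the Cauchy--Schwarz inequality,
$$
\sum_k\langle\Delta_k^m,g\otimes h\rangle
=\sum_k\langle\Delta_k^m,g_k\otimes h_k\rangle_{E_k\otimes E_k}
\le M_m\sum_k|g_k|_*|h_k|_*\le M_m\Lambda .
$$
As $m\to\infty$, the left-hand side tends to $\langle a_n,g\otimes h\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:law} (1)}
We saw in Section \ref{sec:ms} that $\|a_n\|$ is of exact order $\sqrt n$ for
$H<3/4$, and $\sqrt{n\log n}$ for $H=3/4$. By Lemma \ref{lem:op},
$$
\frac{\|a_n\|_\op}{\|a_n\|}=
\begin{cases}
O(n^{-1/2}) & \text{for } 1/4<H<1/2,\\
O(n^{2H-3/2}) & \text{for } 1/2<H<3/4,\\
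O((\log n)^{-1/2}) & \text{for } H=3/4.
\end{cases}
$$
This ratio tends to $0$ in all cases. By Lemma \ref{lem:cf} and L\'evy's
continuity theorem, $I(a_n)/\|a_n\|$ converges in law to $Z$. The claim
follows from \eqref{eq:scale} and Theorem \ref{thm:euler}. \qed

\section{Limit law of the Euler error: $H>3/4$}\label{sec:ros}

For $u,x\in(0,1]$ set
$$
\kappa(u,x)=d_H\,(u/x)^{H-1/2}(u-x)^{H-3/2}\,\one_{\{x<u\}},\qquad
d_H^2=\frac{\gamma_H}{\beta(2-2H,H-1/2)} ,
$$
and $K(t,x)=\int_0^t\kappa(u,x)\,du$. The Volterra representation
\cite[Section 5.1.3]{Nu} states that
$\int_0^1\kappa(u,x)\kappa(v,x)\,dx=\gamma_H|u-v|^{2H-2}$, and that
$\int_0^tK(t,x)\,dW_x$ is a fBm on $[0,1]$ when $W$ is a Brownian motion. By
Tonelli's theorem, the kernel $L(x,y)=\int_0^1\kappa(u,x)\kappa(u,y)\,du$
therefore satisfies
\begin{equation}\label{eq:L}
\|L\|^2_{L^2([0,1]^2)}=\gamma_H^2\int_0^1\!\!\int_0^1|u-v|^{4H-4}\,du\,dv
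=4\alpha(H).
\end{equation}

\begin{defn}\label{def:ros}
The Rosenblatt variable of index $2H-1$ and variance one built on $W$ is the
double Wiener--It\^o integral
$$
R(W)=(8\alpha(H))^{-1/2}\int_0^1\!\!\int_0^1L(x,y)\,dW_x\,dW_y .
$$
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:law} (2)]
By \eqref{eq:scale} we may take $T=1$. As $X_1$ is the $L^2$-limit of the
sums $X_1^m$, we may also assume that
$B^{(j)}_t=\int_0^tK(t,x)\,dW^{(j)}_x$ on $[0,1]$, for independent Brownian
motions $W^{(1)},W^{(2)}$. Put
$$
Y_n=n(X_1-X_1^n),\qquad
Y=\frac12\int_0^1\!\!\int_0^1L(x,y)\,dW^{(1)}_x\,dW^{(2)}_y .
$$
We show that $Y_n\to Y$ in $L^2(\Omega)$. These variables lie in the closed
span of the products $G=W^{(1)}(\varphi)\,W^{(2)}(\psi)$ of Wiener integrals
with $\varphi,\psi\in C([0,1])$, and $\EX Y_n^2\to\alpha(H)=\EX Y^2$ by
Theorem \ref{thm:euler} and \eqref{eq:L}. It is thus enough to prove that
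$\EX[Y_nG]\to\EX[YG]$ for each such $G$.

We have $\EX[B_t^{(1)}W^{(1)}(\varphi)]=\int_0^t\Phi(u)\,du$, where
$$
\Phi(u)=\int_0^u\kappa(u,x)\varphi(x)\,dx
=d_H\,u^{H-1/2}\int_0^1z^{1/2-H}(1-z)^{H-3/2}\varphi(uz)\,dz
$$
is continuous on $[0,1]$. Define $\Psi$ from $\psi$ in the same way. Then
$\EX[X_1^mG]=\iint\Delta_0^m(u,v)\Phi(u)\Psi(v)\,du\,dv$. Let $m\to\infty$
and subtract the identity for $m=n$. Each of the remaining triangles has area
$1/(2n^2)$, so
$$
\EX[Y_nG]=n\sum_{i=0}^{n-1}\iint_{\frac in<u<v<\frac{i+1}n}\Phi(u)\Psi(v)\,du\,dv
\longrightarrow\frac12\int_0^1\Phi(u)\Psi(u)\,du=\EX[YG].
$$

It remains to identify $Y$. The processes
$W^\pm=(W^{(1)}\pm W^{(2)})/\sqrt2$ are independent Brownian motions. Write
the symmetric kernel $L$ as $\sum_j\ell_j\,e_j\otimes e_j$ with $(e_j)$
orthonormal in $L^2([0,1])$. Then
\begin{align*}
\sqrt{8\alpha(H)}\,\big(R(W^+)-R(W^-)\big)
&=\sum_j\ell_j\big(W^+(e_j)^2-W^-(e_j)^2\big)\\
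&=2\sum_j\ell_j\,W^{(1)}(e_j)\,W^{(2)}(e_j)=4Y .
\end{align*}
Hence $Y=\sqrt{\alpha(H)/2}\,\big(R(W^+)-R(W^-)\big)$, as required.
\end{proof}

\end{document}
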